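\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\rP}{\mathrm P}
\newcommand{\rQ}{\mathrm Q}
\newcommand{\Pdc}{\mathcal P^{\rm d.c.}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf 1}
\newcommand{\lk}{\sim_{\mathcal H}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{center}
{\Large Monotone Measure-Preserving Maps along a Hilbert Space:\\[1mm] A Necessary and Sufficient Condition}
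\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We characterize the source measures for which McCann's theorem holds in infinite dimension. The measures may live on $\R^\N$; only the displacement must belong to the Hilbert space $\cH=\ell^2$. We show that a source $\rP$ can be pushed, by the identity plus the gradient of a $1$-convex function, to every target within reach of an $\cH$-valued displacement if and only if $\rP$ vanishes on delta-convex hypersurfaces and has a concentration-of-measure property. The map is then unique. No moment, bounded support or finite cost is assumed. Both conditions remain necessary when only targets at finite quadratic cost are considered: without concentration, a generic such target admits no convex potential. Measures carried by $\cH$ are always concentrated, so the result contains the theorem of Gonz\'alez-Sanz, Hallin and Sen. For an i.i.d.\ sequence with marginal $\mu$, the conditions hold exactly when $\mu$ is atomless and satisfies a Poincar\'e inequality. In a second part, we prove that the map is stable in the norm of $\cH$.
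\end{abstract}

\section{Introduction}

\subsection{Brenier, McCann, and the Hilbertian case}
Brenier's theorem \cite{Bre} identifies the optimal map for the quadratic cost on $\R^d$ as the gradient of a convex function. McCann \cite{McC} freed this statement from optimization: if $\rP$ does not charge sets of dimension $d-1$, exactly one such gradient pushes $\rP$ to any prescribed $\rQ$, whether or not the cost is finite. Under second moments, Gigli \cite{Gig} showed that the sets to be avoided are precisely the delta-convex hypersurfaces of Zaj\'{\i}\v{c}ek \cite{Zaj}.

In a separable Hilbert space $\cH$, versions of Brenier's theorem are given in \cite{CM}, \cite[Theorem 6.2.10]{AGS} and \cite{PS}. The moment-free version is due to Gonz\'alez-Sanz, Hallin and Sen \cite[Theorem 2.3]{GHS}. For $\rP$ in the class $\cP^\ell(\cH)$ of measures on $\cH$ that vanish on Lipschitz hypersurfaces, they prove that a gradient of convex function pushing $\rP$ to $\rQ$ exists for every $\rQ$ on $\cH$, and that it is unique when $\rQ$ has bounded support.

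\subsection{Measure transportation along a Hilbert space}
The requirement that the measures be carried by $\cH=\ell^2$ excludes every non-constant i.i.d.\ sequence, and it is not needed to formulate the theorem. Writing the convex function as $\frac12\|x\|^2+\varphi(x)$ turns its gradient into $x+\nabla\varphi(x)$. This expression makes sense on $\R^\N$ as long as the displacement $\nabla\varphi$ lies in $\cH$. Such a map can only reach targets that admit a coupling $(X,Y)$ with $\rP$ for which $Y-X\in\cH$ a.s. We ask: \emph{for which $\rP$ are all these targets reached?}

The closest earlier work is by Feyel and \"Ust\"unel \cite{FU}. They assume that the quadratic cost is finite. Under a non-degeneracy condition on conditional distributions they obtain a cyclically monotone optimal map, and for a Gaussian source they show that it has the form $\Id+\nabla\varphi$. Without finite cost, Bogachev, Kolesnikov and Medvedev \cite{BKM} reach every absolutely continuous target from a Gaussian source, but by triangular maps. Kolesnikov and Zaev \cite{KZ} treat certain quasi-product and symmetric measures at infinite cost, with displacements that need not lie in $\cH$. For general costs, potentials exist when the cost is finite almost everywhere for the product of the marginals and the optimal value is finite, and they may fail to exist otherwise \cite{BS}. Our cost is typically infinite almost everywhere.

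Theorem~\ref{thm:main} answers the question for all probability measures on $\R^\N$. There are exactly two obstructions. One is local and familiar: $\rP$ may charge a delta-convex hypersurface. The other is global and cannot occur for measures on $\cH$: $\rP$ may fail to be \emph{concentrated}, which roughly means that sets of substantial probability lie arbitrarily far apart. The same two conditions characterize the validity of the theorem for targets at finite cost. Brenier's theorem and McCann's theorem therefore hold for the same sources.

The proof has to overcome two difficulties. For sufficiency, cyclical monotonicity does not pass to weak limits, and it would only provide a separate potential on each coset of $\cH$. We use concentration to show that approximate potentials are tight. Their limit is a randomized potential, and a symmetry argument shows that its quantiles are true potentials. For necessity, we must exclude \emph{all} potentials of a target, although they need not be unique or integrable. We first alter a potential by a large, slowly varying function, which hardly moves the target. We then displace a tiny mass so that all potentials of all nearby targets are forced to oscillate widely, and conclude by Baire's theorem.

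\subsection{Stability of the maps}
For uniformly bounded targets, \cite[Theorem 3.1]{GHS} gives locally uniform convergence of transport maps in the weak topology of $\cH$, and an example there shows that this can fail for unbounded targets. Theorem~\ref{thm:stab} gives convergence in probability, in the norm of $\cH$, for arbitrary targets. For ergodic sources, it also shows that our map is the limit of McCann's maps between finite-dimensional marginals.

\subsection{Statistical applications: reference distributions}
Transport-based quantile functions \cite{CGHH,HBCM} are monotone maps from a reference distribution to the law of the data. In a sequence model, the observation is a noise sequence plus an $\cH$-valued signal, which may be random and depend on the noise. The law of the noise is then the natural reference. Corollary~\ref{cor:noise} tells which i.i.d.\ noises give a quantile function for every such signal. Gaussian, Laplace, logistic and uniform noises do. Student noise does not, whatever its number of degrees of freedom, even for signals with finite second moment.

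\section{Existence and uniqueness of monotone measure-preserving maps}

\subsection{Preliminaries: definitions and notation}

\subsubsection{Convex analysis along $\cH$}
Let $\cX=\R^\N$ with the product topology, let $\|x\|^2=\sum_i x_i^2\in[0,\infty]$, and let $\cH=\{\|x\|<\infty\}$, with canonical basis $(e_i)$. The case $\cX=\cH=\R^d$ is covered verbatim. Put
\[
c(x,y)=\tfrac12\|x-y\|^2,\qquad \dist(A,B)=\inf_{x\in A,\,y\in B}\|x-y\|,\qquad \cB_r=\{\|x\|\le r\}.
\]
The function $c$ is lower semicontinuous (l.s.c.) on $\cX^2$. The balls $\cB_r$ are compact in $\cX$, and closed convex subsets of $\cH$ are $\sigma$-compact in $\cX$. Unless otherwise stated, compactness refers to $\cX$.

We write $\cP(\cX)$ for the Borel probability measures, $\Pi(\rP,\rQ)$ for the couplings, and
\[
W_2^2(\rP,\rQ)=\inf_{\gamma\in\Pi(\rP,\rQ)}\int\|x-y\|^2\,d\gamma,\qquad \cW(\rP)=\{\rQ:\ W_2(\rP,\rQ)<\infty\}.
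\]
The metric space $(\cW(\rP),W_2)$ is complete. Indeed, if $\sum_n W_2(\rQ_n,\rQ_{n+1})<\infty$, gluing optimal couplings gives variables $Y_n\sim\rQ_n$ whose increments are summable in $L^2$.

\begin{Definition}
A Borel function $\varphi:\cX\to(-\infty,\infty]$ is \emph{$1$-convex} if, for each $x$, the function $h\mapsto\varphi(x+h)+\frac12\|h\|^2$ is convex and l.s.c.\ on $\cH$. Its subdifferential at $h=0$ is denoted by $\partial\varphi(x)$, and is empty if $\varphi(x)=\infty$. When $\partial\varphi(x)$ is a singleton, its element is $\nabla\varphi(x)$. Let $G_\varphi=\{(x,y):y-x\in\partial\varphi(x)\}$.

A coupling $\gamma$ is \emph{monotone}, with \emph{potential} $\varphi$, if $\gamma(G_\varphi)=1$. A \emph{monotone map} from $\rP$ to $\rQ$ is a map $T=\Id+\nabla\varphi$, defined $\rP$-a.e., with $\varphi$ $1$-convex and $T\#\rP=\rQ$.
\end{Definition}

This is a pointwise version of the $1$-convexity of \cite{FU}. For measures on $\cH$, monotone maps are the gradients of the l.s.c.\ convex functions $\varphi+\frac12\|\cdot\|^2$, in the sense of \cite{GHS}. Setting $\varphi^c(y)=\inf_x\{\varphi(x)+c(x,y)\}$ and expanding the square, we get
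\begin{equation}\label{eq:contact}
(x,y)\in G_\varphi\iff \varphi(x)+c(x,y)=\varphi^c(y)<\infty .
\end{equation}

Measurability is handled by the Arsenin--Kunugui theorem \cite[Theorem 18.18]{Kec}: a Borel set with $\sigma$-compact sections, in a product of Polish spaces, has a Borel projection and a Borel selection. Applied to $\{(y,h):\varphi(y+h)+\frac12\|h\|^2<t\}$, it shows that $\varphi^c$ is Borel. Hence $G_\varphi$ is Borel, and $\partial\varphi$ has Borel selections.

A bounded $1$-convex function $f$ is Lipschitz along $\cH$. Indeed, convexity on the segment from $0$ to $h/\|h\|$ gives
\[
f(x+h)-f(x)\le\big(2\sup|f|+\tfrac12\big)\|h\|\qquad\text{for }\|h\|\le1,
\]
and this bound is trivial for $\|h\|>1$. The subdifferentials of $f$ are therefore nonempty and uniformly bounded.

\subsubsection{Null sets and concentration}

\begin{Definition}
A \emph{delta-convex hypersurface} of $\cX$ is a set $\{x: x_i=\lambda(f(x)-g(x))\}$, where $i\in\N$, $\lambda>0$, and $f,g$ are bounded $1$-convex functions that do not depend on $x_i$. The class of measures vanishing on all these sets is $\Pdc(\cX)$.
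\end{Definition}

Let $\cI$ be the $\sigma$-field of Borel sets $E$ with $E+\cH=E$. We write $\rQ\lk\rP$ if $\rP$ and $\rQ$ agree on $\cI$. By Lemma~\ref{lem:link} below, this means that they have a coupling with $\cH$-valued displacement. We call $\rP$ \emph{ergodic} if it takes only the values $0$ and $1$ on $\cI$.

\begin{Definition}
The measure $\rP$ is \emph{concentrated} if
\[
\alpha_\rP(r):=\sup\Big\{\int \rP(A|\cI)\,\rP(B|\cI)\,d\rP:\ A,B\text{ Borel},\ \dist(A,B)\ge r\Big\}\longrightarrow0\quad\text{as }r\to\infty .
\]
\end{Definition}

By inner regularity, $A$ and $B$ may be taken compact. For ergodic $\rP$ the integral is $\rP(A)\rP(B)$, and the definition is the usual concentration of measure \cite{Led}.

We shall use two classical duality results \cite[Theorems 1.3 and 1.27]{Vil}. First, $\int c\,d\gamma$ attains its minimum on $\Pi(\rP,\rQ)$, and this minimum is the supremum of $\int u\,d\rP-\int v\,d\rQ$ over bounded continuous $u,v$ with $u(x)-v(y)\le c(x,y)$. Second, Strassen's theorem gives
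\begin{equation}\label{eq:strassen}
\min_{\gamma\in\Pi(\rP,\rQ)}\gamma(\|x-y\|>r)=\sup_{A\text{ compact}}\{\rP(A)-\rQ(A+\cB_r)\}.
\end{equation}

\subsection{The characterization}

\subsubsection{Existence and uniqueness}

\begin{Theorem}\label{thm:main}
For $\rP\in\cP(\cX)$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\rP$ is concentrated and belongs to $\Pdc(\cX)$;
\item[(ii)] for every $\rQ\lk\rP$, there is a monotone map from $\rP$ to $\rQ$;
\item[(iii)] for every $\rQ\in\cW(\rP)$, there is a monotone map from $\rP$ to $\rQ$.
\end{enumerate}
When they hold and $\rQ\lk\rP$, the map $T=\Id+\nabla\varphi$ is $\rP$-a.s.\ unique. It induces the only monotone coupling of $\rP$ and $\rQ$, which is also the only optimal one if $\rQ\in\cW(\rP)$. For all $r>0$,
\begin{equation}\label{eq:tail}
\rP(\|\nabla\varphi\|\ge3r)\le4\,\omega(r),\qquad\text{where }\ \omega(r):=\alpha_\rP(r)+\min_{\gamma\in\Pi(\rP,\rQ)}\gamma(\|x-y\|>r).
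\end{equation}
If also $\rQ\in\Pdc(\cX)$, then $T$ has an a.s.\ inverse, which is a monotone map.
\end{Theorem}

The role of concentration is isolated in the next statement, which assumes no regularity.

\begin{Theorem}\label{thm:coup}
For $\rP\in\cP(\cX)$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\rP$ is concentrated;
\item[(ii)] $\rP$ has a monotone coupling with every $\rQ\lk\rP$;
\item[(iii)] $\rP$ has a monotone coupling with every $\rQ\in\cW(\rP)$;
\item[(iv)] $\rP$ has a monotone coupling with every $\rQ\lk\rP$ such that $\frac12\rP\le\rQ\le\frac32\rP$.
\end{enumerate}
When they fail, the targets having a monotone coupling with $\rP$ form a meagre subset of $\cW(\rP)$.
\end{Theorem}

Three comments are in order.
\begin{itemize}
\item[(a)] [Measures on $\cH$] Let $\rP(\cH)=1$. Then $\rP$ is ergodic, and $\rQ\lk\rP$ means $\rQ(\cH)=1$. Of two sets at distance $r$, one misses the open ball of radius $r/2$, so $\alpha_\rP(r)\le\rP(\|x\|\ge r/2)\to0$. Each of our hypersurfaces meets $\cH$ in a Lipschitz hypersurface, so $\cP^\ell(\cH)\subseteq\Pdc(\cX)$. Theorem~\ref{thm:main} thus contains \cite[Theorem 2.3]{GHS}, with the optimal hypothesis on $\rP$ and no condition on the support of $\rQ$. This special case rests on the elementary Lemmas~\ref{lem:share} and~\ref{lem:dc}; the main work concerns measures not carried by $\cH$.

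\item[(b)] [Other ambient spaces] Let an infinite-dimensional separable Hilbert space be densely and continuously embedded in a separable Banach space $E$. By the Gram--Schmidt process, there are functionals $\ell_i\in E^*$ that separate points and restrict to an orthonormal basis of the Hilbert space. The injection $x\mapsto(\ell_i(x))_i$ then reduces that setting to ours.

\item[(c)] [Scope] As in \cite{GHS}, the theorems concern maps and couplings that have a potential. We make no claim about couplings that are cyclically monotone without having a Borel potential.
\end{itemize}

\subsubsection{Six lemmas}

A \emph{dual pair} for $\gamma\in\Pi(\rP,\rQ)$ consists of Borel functions $u,v:\cX\to\R$ such that
\[
u(x)-v(y)\le c(x,y)\quad\text{on }A_0\times B_0,\qquad\text{with equality $\gamma$-a.e.},
\]
for some Borel sets with $\rP(A_0)=\rQ(B_0)=1$. We call such a set $A_0\times B_0$ a \emph{full rectangle}.

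\begin{Lemma}\label{lem:dual}
A coupling is monotone if and only if it has a dual pair.
\end{Lemma}
\begin{proof}
If $\varphi$ is a potential, take $u=-\varphi$ and $v=-\varphi^c$ where these are finite, and use \eqref{eq:contact}.

Conversely, let $(u,v)$ be a dual pair. By Lusin's theorem, there are compact sets $K_j\subseteq B_0$ on which $v$ is continuous and whose union $B_1$ has full $\rQ$-measure. Put
\[
\varphi(x)=\sup_{y\in B_1}\{-v(y)-c(x,y)\}\ \text{ on }B_1+\cH,\qquad\varphi=0\ \text{ elsewhere}.
\]
The supremum over each $K_j$ is upper semicontinuous, so $\varphi$ is Borel. It is $1$-convex because $h\mapsto\frac12\|h\|^2-c(x+h,y)$ is continuous and affine when $y-x\in\cH$. For $y\in B_1$ we have $\varphi^c(y)\ge-v(y)$, while $\varphi\le-u$ on $A_0\cap(B_1+\cH)$. Hence $\varphi(x)+c(x,y)\le-v(y)\le\varphi^c(y)$ for $\gamma$-a.e.\ $(x,y)$, and \eqref{eq:contact} applies.
\end{proof}

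Part (ii) of the next lemma is the truncation argument of Schachermayer and Teichmann \cite{ST}. Part (i) is a variant of it, close in spirit to McCann's comparison of level sets.

\begin{Lemma}\label{lem:share}
Let $\gamma\in\Pi(\rP,\rQ)$ be monotone, with potential $\varphi$.
\begin{enumerate}
\item[(i)] Every monotone $\gamma'\in\Pi(\rP,\rQ)$ is carried by $G_\varphi$.
\item[(ii)] $\gamma$ is optimal. If its cost is finite, every optimal coupling is carried by $G_\varphi$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $u=-\varphi$ and $v=-\varphi^c$.

(i) Let $(u',v')$ be a dual pair for $\gamma'$, and put
\[
\Delta(x,y)=\arctan(u-u')(x)-\arctan(v-v')(y).
\]
Then $\Delta\ge0$ $\gamma$-a.e.\ and $\Delta\le0$ $\gamma'$-a.e. The integral of $\Delta$ depends only on the marginals, so $\Delta=0$ $\gamma'$-a.e. Thus $u(x)-v(y)=c(x,y)$ $\gamma'$-a.e.

(ii) Let $u_k,v_k$ be the truncations of $u,v$ to $[-k,k]$. Then $u_k(x)-v_k(y)\le c(x,y)$, and the left side increases to the right side $\gamma$-a.e. Hence, for every coupling $\gamma'$,
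\[
\int c\,d\gamma=\lim_k\int\big(u_k(x)-v_k(y)\big)\,d\gamma'\le\int c\,d\gamma'.
\]
If both costs are equal and finite, Fatou's lemma gives $u(x)-v(y)=c(x,y)$ $\gamma'$-a.e.
\end{proof}

The following lemma adapts arguments of \cite{Zaj} and \cite{Gig}.

\begin{Lemma}\label{lem:dc}
If $\rP\in\Pdc(\cX)$ and $\varphi$ is $1$-convex, then $\partial\varphi(x)$ has at most one element for $\rP$-a.e.\ $x$. If $\rP\notin\Pdc(\cX)$, some monotone coupling with first marginal $\rP$ and bounded displacement is not induced by a map.
\end{Lemma}
\begin{proof}
For $i\in\N$ and rationals $a<b$, let $M$ be the Borel set of those $x$ for which $x+\partial\varphi(x)$ contains points $y^a(x)$ and $y^b(x)$ with $i$th coordinates $a$ and $b$. By convexity, these countably many sets cover the set where $\partial\varphi$ is multivalued.

Suppose that $\rP(M)>0$. Choose $y^a,y^b$ Borel. Then choose a compact $K\subseteq M$ of positive measure on which $\varphi$, $y^s$ and $\varphi^c\circ y^s$ are continuous for $s\in\{a,b\}$. Define
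\[
F_s(z)=\max\Big\{\min_K\varphi,\ \max_{x\in K}\Big[\varphi^c(y^s(x))-\tfrac12\sum_{j\ne i}(z_j-y^s_j(x))^2\Big]\Big\}.
\]
This function is bounded, upper semicontinuous, $1$-convex and independent of $z_i$. For $z\in K$, the bracket is at most $\varphi(z)+\frac12(z_i-s)^2$, with equality at $x=z$. Hence
\[
F_a(z)-F_b(z)=(b-a)z_i-\tfrac12(b^2-a^2)\qquad(z\in K).
\]
So $K$ lies in a delta-convex hypersurface, and $\rP\notin\Pdc(\cX)$.

Conversely, let $\rP$ charge $S=\{x_i=\lambda(f-g)\}$. Put $\tilde g(x)=g(x)+x_i/\lambda$ and $\varphi=\max\{f,\tilde g\}$, so that $S=\{f=\tilde g\}$. Take Borel selections $\xi$ of $\partial f$ and $\tilde\xi$ of $\partial\tilde g$. They are bounded, and their $i$th coordinates are $0$ and $1/\lambda$. Send $x$ to $x+\xi(x)$ if $f(x)>\tilde g(x)$, to $x+\tilde\xi(x)$ if $f(x)<\tilde g(x)$, and to each with probability $1/2$ if $x\in S$. This coupling is carried by $G_\varphi$.
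\end{proof}

The next lemma is of the type introduced by Thorisson \cite{Tho}; see also \cite{Jaf}.

\begin{Lemma}\label{lem:link}
We have $\rQ\lk\rP$ if and only if some $\gamma\in\Pi(\rP,\rQ)$ is carried by $\{y-x\in\cH\}$.
\end{Lemma}
\begin{proof}
The ``if'' part is clear. For the converse, choose recursively a measure $\gamma_k$ of largest mass among those carried by $\{\|x-y\|\le k\}$ whose marginals are dominated by what $\gamma_1,\dots,\gamma_{k-1}$ have left of $\rP$ and $\rQ$. It exists by weak compactness. The final remainders $\rP',\rQ'$ agree on $\cI$, and it suffices to show that they vanish.

If not, normalize them. By maximality, no coupling of $\rP'$ and $\rQ'$ charges $\{\|x-y\|\le k\}$. By \eqref{eq:strassen}, there are compact sets $A_k$ with $\rP'(A_k)-\rQ'(A_k+\cB_k)\ge1-2^{-k-1}$. Their intersection $A$ satisfies $\rP'(A)\ge1/2$ and $\rQ'(A+\cH)=0$. This is impossible, since $A+\cH\in\cI$.
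\end{proof}

In particular, if $\rP$ is concentrated and $\rQ\lk\rP$, the function $\omega$ in \eqref{eq:tail} tends to zero. It controls the oscillation of approximate dual pairs.

\begin{Lemma}\label{lem:tight}
Let $\rQ\lk\rP$, $X\sim\rP$, $Y\sim\rQ$ and $\varepsilon\ge0$. Let $u,v$ be real Borel functions with
\[
u(x)-v(y)\le\tfrac12(\|x-y\|+\varepsilon)^2
\]
on a full rectangle. Suppose that, on an event $\Omega$ of probability at least $1-\delta$, we have $v(Y)\le u(X)$ and, for each $E\in\cI$, $\one_E(X)=\one_E(Y)$ a.s. Then there is a real $\cI$-measurable function $m$ such that, for all $r>0$ and $k=\frac12(2r+\varepsilon)^2$,
\[
\rP(u-m\ge k)\le2\omega(r)+2\delta,\qquad\rQ(v-m\le-k)\le2\omega(r).
\]
\end{Lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq:mixed}
\dist(A,B)\ge2r\quad\Longrightarrow\quad\int\rP(A|\cI)\,\rQ(B|\cI)\,d\rP\le\omega(r).
\end{equation}
We may assume that $B$ is compact. Let $B'=B+\cB_r$ and $E=\{\rQ(B|\cI)>\rP(B'|\cI)\}\in\cI$. For each $\gamma\in\Pi(\rP,\rQ)$,
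\[
\int\big(\rQ(B|\cI)-\rP(B'|\cI)\big)_+d\rP=\rQ(B\cap E)-\rP(B'\cap E)\le\gamma(\|x-y\|>r).
\]
Since $\dist(A,B')\ge r$, this proves \eqref{eq:mixed}.

Let $m$ be a conditional median of $u$ given $\cI$ under $\rP$. It is constant on cosets of $\cH$, and $m(X)=m(Y)$ a.s.\ on $\Omega$. Subtracting it from $u$ and $v$ therefore preserves the hypotheses, and we assume $m=0$. Up to null sets, $\{u\ge0\}$ and $\{v\le-k\}$ are at distance at least $2r$. So \eqref{eq:mixed} gives $\frac12\rQ(v\le-k)\le\omega(r)$.

Next, with $E=\{\rQ(v\le0|\cI)<1/2\}$,
\[
\int\big(\tfrac12-\rQ(v\le0|\cI)\big)_+d\rP\le\rP(\{u\le0\}\cap E)-\rQ(\{v\le0\}\cap E)\le\delta .
\]
Applying \eqref{eq:mixed} to $\{u\ge k\}$ and $\{v\le0\}$ yields $\frac12\rP(u\ge k)-\delta\le\omega(r)$.
\end{proof}

The last lemma passes to the limit without any compactness of the potentials in probability. Its first half is a standard use of Young measures and convex combinations \cite{Bal}.

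\begin{Lemma}\label{lem:limit}
Let $\rP$ be concentrated and $\rQ\lk\rP$. Consider random variables $X_n\sim\rP$, $Y_n\sim\rQ$ and $D_n\in\cH$, real Borel functions $u_n,v_n$, nonnegative numbers $\varepsilon_n\to0$, and events $\Omega_n$ of probability tending to one. Assume that
\begin{enumerate}
\item[(a)] $u_n(x)-v_n(y)\le\frac12(\|x-y\|+\varepsilon_n)^2$ on a full rectangle;
\item[(b)] on $\Omega_n$, $u_n(X_n)-v_n(Y_n)\ge\frac12\|D_n\|^2$ and, for each $E\in\cI$, $\one_E(X_n)=\one_E(Y_n)$ a.s.;
\item[(c)] each coordinate of $Y_n-X_n-D_n$ tends to zero in probability.
\end{enumerate}
Then a subsequence of $(X_n,D_n)$ converges in law, in $\cX\times(\cH,\|\cdot\|)$, to $(X,Y-X)$, where the law of $(X,Y)$ is a monotone coupling of $\rP$ and $\rQ$.
\end{Lemma}
\begin{proof}
We may set $D_n=0$ off $\Omega_n$. Subtract from $u_n$ and $v_n$ the function given by Lemma~\ref{lem:tight}. Then $U_n=u_n(X_n)$ and $V_n=v_n(Y_n)$ are tight, because $V_n\le U_n$ on $\Omega_n$. Along a subsequence,
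\[
(X_n,Y_n,D_n,U_n,V_n)\longrightarrow(X,Y,Y-X,U,V)\quad\text{in law in }\cX^3\times\R^2 .
\]
By (b) and the lower semicontinuity of the norm,
\begin{equation}\label{eq:lower}
U-V\ge c(X,Y)\quad\text{a.s.}
\end{equation}

Let $\nu_x$ be the law of $U$ given $X=x$, and $\nu'_y$ the law of $V$ given $Y=y$. For bounded continuous $\theta$, the functions $\theta\circ u_n$ converge weakly in $L^2(\rP)$ to $x\mapsto\int\theta\,d\nu_x$; it suffices to test against bounded continuous functions of $x$. The same holds for $\theta\circ v_n$ in $L^2(\rQ)$.

Take a countable convergence-determining family $(\theta_j)$ with $|\theta_j|\le2^{-j}$, and apply Mazur's lemma to $(\theta_j\circ u_n,\theta_j\circ v_n)_j$ in the Hilbert sum of these spaces. After extracting an a.e.\ convergent subsequence, we obtain finitely supported probability weights $(\lambda^N_n)_{n\ge N}$ such that
\[
\sum_n\lambda_n^N\delta_{u_n(x)}\to\nu_x,\qquad\sum_n\lambda_n^N\delta_{v_n(y)}\to\nu'_y
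\]
weakly as $N\to\infty$, for all $(x,y)$ in a full rectangle $A_0\times B_0$. We may assume that (a) holds there for all $n$. If $c(x,y)<\infty$, it follows that $\int\theta\,d\nu_x\le\int\theta(t+c(x,y))\,d\nu'_y(t)$ for every bounded nondecreasing Lipschitz $\theta$. Hence the $s$-quantiles $u^s(x)$ of $\nu_x$ and $v^s(y)$ of $\nu'_y$ satisfy
\begin{equation}\label{eq:upper}
u^s(x)-v^s(y)\le c(x,y)\qquad\text{for all }s\in(0,1),\ (x,y)\in A_0\times B_0 .
\end{equation}

Now let $S$ be uniform on $(0,1)$ and independent of $(X,Y,U,V)$, and put $U'=u^S(X)$ and $V'=v^S(Y)$. Given $X$, the variables $U$ and $U'$ are i.i.d., so $U-U'$ has a symmetric law. So does $V-V'$. By \eqref{eq:lower} and \eqref{eq:upper}, $U-U'\ge V-V'$. The arctangents of both sides have mean zero, so equality holds a.s. Therefore
\[
U-V=c(X,Y)=U'-V'\quad\text{a.s.}
\]
By Fubini's theorem, $(u^s,v^s)$ is a dual pair for the law of $(X,Y)$ for almost every $s$. This law is monotone by Lemma~\ref{lem:dual}.

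Finally, use Skorokhod's representation to make the convergence almost sure. Then $D_n\to Y-X$ coordinatewise, and $\frac12\|D_n\|^2\le(U_n-V_n)_+\to\frac12\|Y-X\|^2$. Hence $D_n\to Y-X$ in norm.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:coup}}
Clearly (ii) implies (iii) and (iv). We prove that (i) implies (ii), and that (iii) and (iv) both fail when (i) does.

\medskip\noindent
\emph{[Sufficiency.]} Let $\gamma_0\in\Pi(\rP,\rQ)$ be given by Lemma~\ref{lem:link}. Its restriction to $\{\|x-y\|\le n\}$ has finite cost. Let $\sigma_n$ be an optimal plan between the marginals of this restriction. By duality, there are bounded continuous $\bar u_n,v_n$ with
\[
\bar u_n(x)-v_n(y)\le c(x,y),\qquad\int\big(c(x,y)-\bar u_n(x)+v_n(y)\big)\,d\sigma_n\le n^{-3}.
\]
Let $(X_n,Y_n)$ have law $\sigma_n+\gamma_0|_{\{\|x-y\|>n\}}\in\Pi(\rP,\rQ)$. Put $D_n=Y_n-X_n$, $u_n=\bar u_n+n^{-2}$ and $\varepsilon_n=\sqrt2/n$. By Markov's inequality, the event $\Omega_n=\{u_n(X_n)-v_n(Y_n)\ge\frac12\|D_n\|^2\}$ has probability at least $1-1/n-\gamma_0(\|x-y\|>n)$. Lemma~\ref{lem:limit} yields a monotone coupling.

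\medskip\noindent
\emph{[Necessity, targets at finite cost.]} Suppose that $\rP$ is not concentrated, and fix $\delta>0$ such that $\alpha_\rP(r)>3\delta$ for all $r$. Let $F_k$ be the set of $\rQ\in\cW(\rP)$ that have a monotone coupling with $\rP$ and a potential satisfying $\rP(|\varphi|>k)\le\delta$. Potentials are finite $\rP$-a.e., so $\bigcup_{k\in\N} F_k$ is the set of all targets in $\cW(\rP)$ with a monotone coupling. By Baire's theorem, it suffices to show that each $F_k$ is nowhere dense.

Fix $\rQ_0\in F_k$, with coupling $\gamma_0$ and potential $\varphi_0$. We construct, arbitrarily close to $\rQ_0$, a target $\tilde\rQ$ outside the closure of $F_k$. Note that $\gamma_0$ has finite cost, by Lemma~\ref{lem:share}(ii).

\smallskip
\emph{Step 1: altering the potential.} Take $r$ with $\sqrt r\ge8k+2$, and compact sets $A,B$ with $\dist(A,B)\ge r$ and $\int\rP(A|\cI)\rP(B|\cI)\,d\rP>3\delta$. The function
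\[
\chi(x)=\max\Big\{0,\ \max_{z\in A}\big[\tfrac12r^2-c(x,z)\big]\Big\}
\]
is $1$-convex, equals $r^2/2$ on $A$, and vanishes on $B$. If $\chi(x)=0$, then $0\in\partial\chi(x)$. Otherwise $z-x\in\partial\chi(x)$ for a point $z\in A$ nearest to $x$. So $\partial\chi$ has a Borel selection $\xi$ with $\|\xi\|\le r$.

Put $s=r^{-3/2}$ and $\varphi_1=(1-s)\varphi_0+s\chi$. For $(X,Y_0)\sim\gamma_0$, let
\[
Y_1=X+(1-s)(Y_0-X)+s\,\xi(X).
\]
The law $\gamma_1$ of $(X,Y_1)$ has finite cost and is carried by $G_{\varphi_1}$. Its second marginal $\rQ_1$ satisfies $W_2(\rQ_1,\rQ_0)\le s\,(W_2(\rP,\rQ_0)+r)$, which tends to zero as $r\to\infty$. Fix $r$ large.

\smallskip
\emph{Step 2: displacing a small mass.} The measures $\rP(B|\cI)\one_A\rP$ and $\rP(A|\cI)\one_B\rP$ agree on $\cI$ and have mass greater than $3\delta$. Couple them by Lemma~\ref{lem:link}, and restrict this coupling to $\{\|x-y\|\le R\}$ with $R$ large. We obtain measures $a\rP$ and $b\rP$, coupled at finite cost, with
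\[
0\le a\le\one_A,\qquad0\le b\le\one_B,\qquad\int a\,d\rP=\int b\,d\rP>3\delta .
\]
For $\eta\in(0,1)$, let $\tilde\gamma=\big(1+\eta(a-b)(x)\big)\gamma_1$. It has finite cost and is carried by $G_{\varphi_1}$. Its marginals are
\[
\tilde\rP=(1+\eta(a-b))\rP,\qquad\tilde\rQ=\rQ_1+\eta(\rQ_a-\rQ_b),
\]
where $\rQ_a$ and $\rQ_b$ are the second marginals of $a(x)\gamma_1$ and $b(x)\gamma_1$. By gluing, $\rQ_a$ and $\rQ_b$ can be coupled at finite cost. Since $\rQ_b\le\rQ_1$, we get $W_2^2(\tilde\rQ,\rQ_1)=O(\eta)$. Fix $\eta$ small.

\smallskip
\emph{Step 3: $\tilde\rQ$ is not in the closure of $F_k$.} Let $\rQ\in F_k$, with coupling $\gamma$ and potential $\varphi$. Realize $(X,Y)\sim\gamma$ and $(\tilde X,\tilde Y)\sim\tilde\gamma$ on one probability space, with $(Y,\tilde Y)$ optimal for $W_2(\rQ,\tilde\rQ)$. By \eqref{eq:contact},
\[
\varphi(X)+c(X,Y)\le\varphi(\tilde X)+c(\tilde X,Y),\qquad
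\varphi_1(\tilde X)+c(\tilde X,\tilde Y)\le\varphi_1(X)+c(X,\tilde Y).
\]
All terms are a.s.\ finite, because $\tilde\rP\ll\rP$. Adding the two inequalities, we find that $w=\varphi_1-\varphi$ satisfies
\begin{equation}\label{eq:compare}
w(\tilde X)-w(X)\le\langle X-\tilde X,\,Y-\tilde Y\rangle .
\end{equation}

The set $C=\{|\varphi|\le k,\ |\varphi_0|\le k\}$ has $\rP(C)\ge1-2\delta$. On $B\cap C$ we have $w\le2k$. On $A\cap C$ we have $w\ge\frac12\sqrt r-2k\ge2k+1$. With $\theta(t)=\min\{1,(t-2k)_+\}$, it follows that
\[
\int\theta(w)(a-b)\,d\rP\ge\int a\,d\rP-\rP(\cX\setminus C)\ge\delta .
\]
As $\theta$ is nondecreasing and $1$-Lipschitz, \eqref{eq:compare} gives
\[
\eta\delta\le\E\big[\theta(w(\tilde X))-\theta(w(X))\big]\le\big(\E\|X-\tilde X\|^2\big)^{1/2}\,W_2(\rQ,\tilde\rQ).
\]
Since $\gamma$ is optimal, the first factor on the right is at most
\[
W_2(\rP,\rQ)+W_2(\rQ,\tilde\rQ)+\Big(\int\|x-y\|^2d\tilde\gamma\Big)^{1/2},
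\]
which stays bounded as $\rQ\to\tilde\rQ$. So $W_2(\rQ,\tilde\rQ)$ is bounded away from zero on $F_k$. This proves the last assertion of the theorem, and the failure of (iii).

\medskip\noindent
\emph{[Necessity, bounded densities.]} Keep $\delta$ as above. Put $\eta_n=2^{-n^2-1}$ and $\rQ_0=\rP$, and write $d=\|x-y\|$. Given $\rQ_{n-1}\lk\rP$, let $\sigma_n\in\Pi(\rP,\rQ_{n-1})$ be carried by $\{d<\infty\}$. Choose $r_n\ge n/\eta_n$ so large that
\[
\int\min\{1,(d+d^2/2)/r_n\}\,d\sigma_n\le\eta_n/n .
\]
Choose compact sets $A_n,B_n$ with $\dist(A_n,B_n)\ge r_n$ and $\int\rP(A_n|\cI)\rP(B_n|\cI)\,d\rP>\delta$. Define
\[
f_n=\big(1-\dist(\cdot,A_n)/r_n\big)_+,\qquad g_n=\rP(A_n|\cI)\one_{B_n}-\rP(B_n|\cI)\one_{A_n},
\]
and $\rQ_n=\rQ_{n-1}+\eta_ng_n\rP$. Then $|g_n|\le1$, the measure $g_n\rP$ vanishes on $\cI$, and $\int f_ng_n\,d\rP<-\delta$. The limit $\rQ$ of the $\rQ_n$ satisfies $\rQ\lk\rP$ and $\frac12\rP\le\rQ\le\frac32\rP$.

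Suppose that some $\gamma\in\Pi(\rP,\rQ)$ has a dual pair $(u,v)$. Let $a_n$ and $b_n$ be the truncations to $[0,1]$ of $f_n-u/r_n$ and $f_n-v/r_n$. The function $f_n$ is $(1/r_n)$-Lipschitz along $\cH$. Since $u(x)-v(y)=d^2/2$ $\gamma$-a.e.\ and $d^2/2-d\ge-1/2$,
\[
b_n(y)\ge a_n(x)-1/(2r_n)\qquad\gamma\text{-a.e.}
\]
Since $\rQ_{n-1}\ll\rQ$, we have $u(x)-v(y)\le d^2/2$ $\sigma_n$-a.e., and so
\[
b_n(y)\le a_n(x)+\min\{1,(d+d^2/2)/r_n\}\qquad\sigma_n\text{-a.e.}
\]
Integrating both inequalities gives $\int b_n\,d(\rQ-\rQ_{n-1})\ge-2\eta_n/n$. On the other hand, $|b_n-f_n|\le\min\{1,|v|/r_n\}$, whence
\[
\int b_n\,d(\rQ-\rQ_{n-1})\le\eta_n\Big(-\delta+\int\min\{1,|v|/r_n\}\,d\rP\Big)+\sum_{j>n}\eta_j=-\eta_n(\delta-o(1)).
\]
These bounds are incompatible for large $n$. By Lemma~\ref{lem:dual}, (iv) fails. \qed

\subsubsection{Proof of Theorem~\ref{thm:main}}
Assume (i) and let $\rQ\lk\rP$. Theorem~\ref{thm:coup} provides a monotone coupling, with some potential $\varphi$. By Lemma~\ref{lem:dc}, $\partial\varphi$ is a singleton $\rP$-a.e. So the only coupling with first marginal $\rP$ carried by $G_\varphi$ is the one induced by $T=\Id+\nabla\varphi$. This gives (ii). By Lemma~\ref{lem:share}, it also gives all the uniqueness statements. Obviously (ii) implies (iii).

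Assume (iii). Then $\rP$ is concentrated, by Theorem~\ref{thm:coup}. If $\rP\notin\Pdc(\cX)$, Lemma~\ref{lem:dc} gives $\rQ\in\cW(\rP)$ and a monotone $\gamma\in\Pi(\rP,\rQ)$ not induced by a map. Let $\Id+\nabla\varphi$ be a monotone map from $\rP$ to $\rQ$. By Lemma~\ref{lem:share}(i), $\gamma$ is carried by $G_\varphi$, hence is induced by this map. This contradiction proves (i).

For \eqref{eq:tail}, apply Lemma~\ref{lem:tight} to a dual pair $(u,v)$, with $Y=T(X)$ and $\varepsilon=\delta=0$. If $\|Y-X\|\ge3r$, then $u(X)-v(Y)\ge4r^2$. Hence $(u-m)(X)\ge2r^2$ or $(v-m)(Y)\le-2r^2$, and each of these events has probability at most $2\omega(r)$.

Finally, $(-v,-u)$ is a dual pair for the law of $(Y,X)$. If $\rQ\in\Pdc(\cX)$, Lemmas~\ref{lem:dual} and~\ref{lem:dc} show that $X$ is a.s.\ the image of $Y$ under a monotone map. \qed

\section{Stability of the maps and independent noise}

\subsection{A stability result in norm}
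Let $\rho(\rP,\rP')$ be the infimum of $\E\min\{1,\|X-X'\|\}$ over all couplings, and define $\rho$ similarly for measures on $\cX^2$. For measures on $\cH$, it metrizes weak convergence. Let $\pi_n$ be the projection on the first $n$ coordinates, and identify $\R^n$ with a subspace of $\cH$.

\begin{Theorem}\label{thm:stab}
Let $\rP\in\Pdc(\cX)$ be concentrated, let $\rQ\lk\rP$, and let $T=\Id+\nabla\varphi$ be the monotone map from $\rP$ to $\rQ$.
\begin{enumerate}
\item[(i)] If $\gamma_n\in\Pi(\rP_n,\rQ_n)$ are monotone and $\rho(\rP_n,\rP)+\rho(\rQ_n,\rQ)\to0$, then $\rho(\gamma_n,(\Id,T)\#\rP)\to0$. If $\rP_n=\rP$, the maps $T_n$ inducing $\gamma_n$ satisfy $\|T_n-T\|\to0$ in $\rP$-probability.
\item[(ii)] If $\rP$ is ergodic, there are gradients of convex functions $\nabla\psi_n$ on $\R^n$ pushing $\pi_n\#\rP$ to $\pi_n\#\rQ$, and $\|\nabla\psi_n(\pi_nx)-\pi_nx-\nabla\varphi(x)\|\to0$ in $\rP$-probability.
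\end{enumerate}
\end{Theorem}

The proof is given in Section~\ref{sec:proofstab}.

\subsection{Independent and Gaussian sequences}
A measure $\mu$ on $\R^n$ satisfies a \emph{Poincar\'e inequality} with constant $C$ if $\operatorname{Var}_\mu f\le C\int\|\nabla f\|^2d\mu$ for all smooth Lipschitz $f$. This property passes to product measures with the same constant, and it forces exponential tails \cite{Led}. We also need the main theorem of Gozlan, Roberto and Samson \cite{GRS}: $\mu$ satisfies a Poincar\'e inequality as soon as there are $r>0$ and $a<1/2$ such that, for every $n$, the closed Euclidean $r$-neighborhood of each set of $\mu^{\otimes n}$-measure at least $1/2$ has measure at least $1-a$.

\begin{Corollary}\label{cor:noise}
The equivalent statements of Theorem~\ref{thm:main} hold
\begin{enumerate}
\item[(i)] for $\rP=\mu^{\otimes\N}$, with $\mu\in\cP(\R)$, if and only if $\mu$ is atomless and satisfies a Poincar\'e inequality;
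\item[(ii)] for every centered Gaussian $\rP$ whose covariance matrix $\Sigma$ is a bounded injective operator on $\cH$;
\item[(iii)] for $\rP=\bigotimes_iN(0,\sigma_i^2)$, with all $\sigma_i>0$, if and only if $\sup_i\sigma_i<\infty$.
\end{enumerate}
\end{Corollary}

By comparison, the measure in (iii) is covered by \cite[Theorem 2.3]{GHS} only when $\sum_i\sigma_i^2<\infty$.

\begin{proof}
Suppose that all $\pi_n\#\rP$ satisfy a Poincar\'e inequality with the same constant $C$. If $A,B$ are compact and $\dist(A,B)>r$, compactness gives $\dist(\pi_nA,\pi_nB)>r$ for some $n$. Applying the inequality to mollifications of $f=(1-\dist(\cdot,\pi_nA)/r)_+$, we get
\[
\rP(A)\rP(B)\le\operatorname{Var}_{\pi_n\#\rP}f\le C/r^2 .
\]
A set in $\cI$ is at infinite distance from its complement, so $\rP$ is ergodic, and it is concentrated. This applies in (i) when $\mu$ satisfies a Poincar\'e inequality, and in (ii) with $C=\|\Sigma\|_{\rm op}$.

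(i) If $\mu$ is atomless, $\rP\in\Pdc(\cX)$ by Fubini's theorem. If $\mu$ has an atom $t$, then $\rP$ charges the hypersurface $\{x_1=t\}$. Sets in $\cI$ are tail events, so $\rP$ is always ergodic. If $\rP$ is concentrated, the hypothesis of \cite{GRS} therefore holds with $a=2\alpha_\rP(r)$ and $r$ large.

(ii) Let $S=\{x_i=F(x)\}$ be a delta-convex hypersurface, with $F$ being $L$-Lipschitz along $\cH$. If $h\in\cH$ and $h_i>L\|h-h_ie_i\|$, each line parallel to $h$ meets $S$ at most once. These $h$ form a nonempty open set, so one of them equals $\Sigma k$ for a finitely supported $k$. For $X\sim\rP$, the non-degenerate normal variable $\zeta=\langle k,X\rangle/\langle k,\Sigma k\rangle$ is independent of $X-\zeta h$. Hence $\rP(S)=0$.

(iii) Sufficiency follows from (ii). For necessity, $\rP$ is ergodic, and the sets $\{x_i\ge\sigma_i\}$ and $\{x_i\le-\sigma_i\}$ are at distance $2\sigma_i$ and have a probability that does not depend on $i$.
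\end{proof}

\subsection{Proof of Theorem~\ref{thm:stab}}\label{sec:proofstab}
In the situation of Lemma~\ref{lem:limit}, the monotone coupling is now unique. So the whole sequence $(X_n,D_n)$ converges in law to $(X,\nabla\varphi(X))$. For continuous $\zeta:\cX\to\cH$, since $X_n\sim\rP$,
\[
\limsup_n\E\min\{1,\|D_n-\nabla\varphi(X_n)\|\}\le2\int\min\{1,\|\nabla\varphi-\zeta\|\}\,d\rP .
\]
Continuous maps are dense for convergence in $\rP$-probability. Hence
\begin{equation}\label{eq:prob}
\|D_n-\nabla\varphi(X_n)\|\longrightarrow0\quad\text{in probability}.
\end{equation}
It remains to verify the hypotheses of the lemma in each case.

(i) By gluing, construct $(X'_n,Y'_n)\sim\gamma_n$, $X_n\sim\rP$, $Y_n\sim\rQ$ and $\varepsilon_n\to0$ such that
\begin{equation}\label{eq:close}
\|X_n-X_n'\|\le\varepsilon_n/2,\qquad\|Y_n-Y_n'\|\le\varepsilon_n/2
\end{equation}
with probability tending to one. If $\rP_n=\rP$, take $X_n=X_n'$. Let $(u'_n,v'_n)$ be a dual pair for $\gamma_n$. Inside its full rectangle, choose a compact $K_n\times L_n$ of $\gamma_n$-measure tending to one, with $u_n'$ continuous on $K_n$ and $v_n'$ continuous on $L_n$. Let $M_n$ bound $|u_n'|$ and $|v_n'|$ on these sets, and put
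\[
u_n(x)=\max_{K_n\cap(x+\cB_{\varepsilon_n/2})}u_n',\qquad v_n(y)=\min_{L_n\cap(y+\cB_{\varepsilon_n/2})}v_n',
\]
with the conventions $\max\emptyset=-M_n$ and $\min\emptyset=M_n$. These functions are semicontinuous and satisfy (a).

Let $D_n=Y_n'-X_n'$, and let $\Omega_n$ be the event that \eqref{eq:close} holds and $(X_n',Y_n')\in K_n\times L_n$. On $\Omega_n$ we have a.s.\ $Y_n-X_n\in\cH$ and
\[
u_n(X_n)-v_n(Y_n)\ge u_n'(X_n')-v_n'(Y_n')=\tfrac12\|D_n\|^2 .
\]
So (b) holds, and (c) follows from \eqref{eq:close}. By \eqref{eq:prob}, $\|Y_n'-T(X_n)\|\to0$ in probability, which proves both claims.

(ii) By Theorem~\ref{thm:coup} on $\R^n$, or by \cite{McC}, some coupling of $\pi_n\#\rP$ and $\pi_n\#\rQ$ is carried by $\partial\psi_n$ for an l.s.c.\ convex function $\psi_n$. Lemma~\ref{lem:dc}, applied to $\psi_n(\pi_nx)-\frac12\|\pi_nx\|^2$, shows that this coupling is induced by $\nabla\psi_n$. Lift it to variables $X_n\sim\rP$ and $Y_n\sim\rQ$, and set $D_n=\pi_n(Y_n-X_n)$. With $\psi_n^*$ the convex conjugate of $\psi_n$, put
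\[
u_n(x)=\tfrac12\|\pi_nx\|^2-\psi_n(\pi_nx),\qquad v_n(y)=\psi_n^*(\pi_ny)-\tfrac12\|\pi_ny\|^2
\]
where these are finite. The Fenchel inequality gives (a) with $\varepsilon_n=0$, and its equality case gives the first part of (b). Ergodicity gives the second part of (b), and (c) is immediate. The claim is then \eqref{eq:prob}. \qed

\end{document}
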